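\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q_{\alpha,\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{Exact posterior concentration rates for mixtures of Gammas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian density estimation on the positive half-line with Dirichlet process and finite location mixtures of Gamma kernels. For $\beta$-smooth densities these priors are known to reach the rate $n^{-\beta/(2\beta+1)}$ up to a power of $\log n$. We determine this power. For the usual Dirichlet process prior and densities with polynomial behaviour at zero and infinity, the $L_1$ rate is $\{(\log n)^2/n\}^{\beta/(2\beta+1)}$. The upper bound is adaptive and needs only moments of arbitrarily small order, so it covers the folded Cauchy density. A matching lower bound holds at a single density, which shows that the logarithmic factor cannot be removed.

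More generally, we give the exact exponent as a function of the tails of the density and of the priors on the shape parameter and on the number of components. The same results hold for location mixtures of normals on the line.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context: logarithmic factors in the rates of mixture models}

Posterior concentration rates for kernel mixtures were first obtained by Ghosal and van der Vaart \cite{GV01,GV07}. Rates that adapt to the smoothness were then derived for Beta kernels in \cite{R10} and for Gaussian kernels in \cite{KRV,STG,Sc}. Bochkina and Rousseau \cite{BR} treated Gamma kernels. For locally $\beta$-H\"older densities, possibly unbounded at $0$ and with a moment of order larger than two, they obtained the $L_1$ rate
\begin{equation}\label{old}
n^{-\beta/(2\beta+1)}(\log n)^q,\qquad q=\frac{5\beta+1}{4\beta+2},
\end{equation}
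under the usual priors on the shape parameter.

All these results are upper bounds that exceed the minimax rate by a power of $\log n$. Naulet and Rousseau \cite{NR}, who study the effect of tails in regression, point out the lack of lower bounds. Such bounds exist for Gaussian process priors \cite{C08,CKP}, and specially designed series priors avoid the logarithm \cite{GZ}. We know of no result that decides whether the logarithm is real for mixture priors.

In this paper we show that it is real, and we compute its exponent for all the priors of \cite{BR}. In the basic case, $q$ in \eqref{old} becomes $2\beta/(2\beta+1)$ and cannot be lowered further. The tail assumption is reduced to $E(X^\delta+X^{-\delta})<\infty$ for some $\delta>0$. We also treat heavier and lighter tails, and show that they change the exponent. Smoothness is required only in an integrated sense. Remark \ref{rk:open} lists the boundary cases in which our answer is incomplete.

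The upper bound rests on an approximation result: a mixture with bandwidth $\sigma$ and nonnegative weights approximates a $\beta$-smooth density to the order $\{\sigma/\sqrt{\log(1/\sigma)}\}^{\beta}$ rather than $\sigma^\beta$, with no loss in passing to the Kullback--Leibler divergence. The lower bound rests on an anti-concentration inequality. With a small bandwidth, independent atoms are very unlikely to produce a mixture close to the true density, so the posterior is forced to oversmooth.

Section \ref{sec:main} describes the priors and the functional classes and states the results. The theorems are proved in Section \ref{sec:proofs}. The approximation results and technical lemmas are proved in the appendices.

\subsection{Setup and notation}

We observe a sample $X^n=(X_1,\dots,X_n)$ from a law $P_0$ with density $f_0$ on $(0,\infty)$. We work on the logarithmic scale: $Y_i=\log X_i$, and a density $f$ is identified with $g(t)=e^tf(e^t)$. In particular $f_0$ corresponds to $g_0$. This leaves unchanged the $L_1$ distance, the Hellinger distance $d_H(g,\tilde g)=\|\sqrt g-\sqrt{\tilde g}\|_2$ and likelihood ratios.

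A sequence of sets $\mathcal A_n$ is \emph{negligible} if $n\,\Pi(\mathcal A_n\mid X^n)\to0$ in $P_0$-probability. We write $\Delta_ug=g(\cdot+u)-g$ and $\hat g(\xi)=\int e^{i\xi t}g(t)dt$. A \emph{band-limited} function is a real Schwartz function $\chi$ such that $\hat\chi$ has compact support, and we put $\chi_\omega=\omega\chi(\omega\,\cdot)$. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on the prior and on the constants of the functional class. Inequalities involving $n$ are asserted for $n$ large.

\section{Main results}\label{sec:main}

\subsection{Prior model}

On the logarithmic scale, the Gamma density with shape $z$ and mean $e^\theta$ is $\varphi_z(\cdot-\theta)$, where
\[
\varphi_z(u)=\frac{z^z}{\Gamma(z)}\exp(zu-ze^u).
\]
The model is therefore the location mixture $g_{P,z}=\varphi_z*P$, with bandwidth $z^{-1/2}$. We take $(P,z)\sim\Pi=\Pi_1\otimes\Pi_z$. The following is the condition of \cite{BR}, written on this scale.

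\medskip\noindent\textbf{Condition $(\mathcal P)$.} For some $\rho_z\ge0$ and positive constants $c_i$,
\[
\Pi_z([x,2x])\gtrsim e^{-c_1\sqrt x(\log x)^{\rho_z}},\qquad
\Pi_z([x,\infty))\lesssim e^{-c_2\sqrt x(\log x)^{\rho_z}}\qquad (x\to\infty),
\]
and $\Pi_z([0,x])\lesssim x^{c_3}$ as $x\to0$. The base measure $G$ has a density with $e^{-c_4|t|}\lesssim G'(t)\lesssim e^{-c_5|t|}$. The prior $\Pi_1$ is one of the following.
\begin{itemize}
\item \textbf{Dirichlet process:} $P\sim DP(m,G)$. In this case we set $\rho_2=1$.
\item \textbf{Finite mixture:} $P=\sum_{j\le K}w_j\delta_{\theta_j}$, where for some $\rho_2\ge0$ and all $N\ge2$,
\[
e^{-c_6N(\log N)^{\rho_2}}\lesssim\Pi(K=N)\lesssim e^{-c_7N(\log N)^{\rho_2}}.
\]
Given $K=N$, the $\theta_j$ are i.i.d.\ from $G$ and the weights are independent of them, with a Dirichlet$(\alpha_1,\dots,\alpha_N)$ law. Here $\sum_j\alpha_j\lesssim N$ and $\sum_j(-\log\alpha_j)_+\lesssim N\log N$.
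\end{itemize}

In both cases $P=\sum_{j\ge1}w_j\delta_{\theta_j}$ with i.i.d.\ atoms independent of the weights. For the Dirichlet process we use the stick-breaking order. A Gamma prior on $\sqrt z$ has $\rho_z=0$.

\subsection{Functional classes}

For $p\ge2$, $a\in\R$ and $b\ge0$, let $\Psi_p(a,b)=|a|^p/(|a|+b)^{p-1}$, with $\Psi_p(0,0)=0$. Define
\[
W_{k,p}(g,u)=\int\Psi_p\big(\Delta_u^kg(t),g(t)\big)\,dt .
\]
Let $\beta,\tau>0$ and $\nu\ge0$. The class $\N(\beta,\nu,\tau)$, with constants $k\in\mathbb N$, $p\ge2$ and $A>0$, consists of the densities such that for all $u\in\R$ and $T>0$,
\begin{equation}\label{class}
W_{k,2}(g,u)\le A|u|^{2\beta},\qquad W_{1,p}(g,u)\le A|u|^{2\beta+\nu},\qquad \int_{|t|>T}g\le Ae^{-T^\tau/A}.
\end{equation}
The first condition expresses smoothness of order $\beta$ in the Hellinger sense. The second limits the mass of the region where $g$ changes by a constant factor over a short distance. For $\tau=1$, the third amounts to $E(X^\delta+X^{-\delta})<\infty$ for some $\delta>0$. The first two conditions matter only for $|u|\le1$, since $W_{k,p}\le2^k$. We shall use the elementary relations
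\begin{equation}\label{elem}
\Psi_p(a-b,b)\asymp|a^{1/p}-b^{1/p}|^p\quad(a,b\ge0),\qquad
\|\Delta_u^kg\|_1\le(2^k+1)W_{k,p}(g,u)^{1/p},
\end{equation}
the second being H\"older's inequality.

We now recall the class $\Q$ of \cite{BR}. Let $\alpha\in(0,1]$, $r=\lceil\beta\rceil-1$ and $r_0=\lceil\beta/2\rceil-1$. A density belongs to $\Q$ if $f(x)=x^{\alpha-1}h(x)$, where $h\le C_0$ has $r$ continuous derivatives and, with $X\sim f$,
\begin{gather}
|h^{(r)}(x+y)-h^{(r)}(x)|\le L(x)|y|^{\beta-r}(1+|y|^\gamma)\qquad(y>-x,\ |y|\le\Delta),\label{hold}\\
E\Big|\frac{X^jh^{(j)}(X)}{h(X)}\Big|^{(2\beta+e_0)/j}\le C_1\quad(1\le j\le r),\qquad
E\Big\{\frac{L(X)X^\beta(1+X^{\gamma+2r_0})}{h(X)}\Big\}^2\le C_1,\label{mom}
\end{gather}
and $E[X^2 1_{X>x}]\le C_2(1+x)^{-\rho_1}$. The function $L$ and the constants $\gamma\ge0$ and $\Delta,e_0,\rho_1,C_i>0$ are fixed.

\begin{proposition}\label{prop:incl}
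The following inclusions hold, with $k,p,A$ bounded when $\alpha$ and $\beta$ range over compact subsets of $(0,1]$ and $(0,\infty)$.
\begin{itemize}
\item[(i)] If $\beta>1$, then $\Q\subset\N(\beta,e_0,1)$, except possibly when $1+\rho_1/2<\beta<2-\gamma$. There is no exception if \eqref{hold} is assumed for $|y|\le\Delta(1+x)$.
\item[(ii)] If $\beta\le1$, then $\Q\subset\N(\beta,0,1)$. If the last exponent $2$ in \eqref{mom} is replaced by $2+e_0$, then $\Q\subset\N(\beta,\nu,1)$ with $\nu=\min(\beta e_0,\rho_1)$.
\end{itemize}
\end{proposition}

Proposition \ref{prop:incl} is proved in Appendix \ref{app:class}. The proof in \cite{BR} applies \eqref{hold} to increments of order $x/\sqrt z$ for all $x$, so it uses \eqref{hold} beyond the range $|y|\le\Delta$.

\begin{remark}\rm
By Lemma \ref{lem:crit}, the Gamma, Weibull, Fr\'echet, folded Student and folded Cauchy densities belong to $\N(\beta,\nu,1)$ for all $\beta$ and $\nu$. The log-normal density belongs to $\N(\beta,\nu,2)$. Discontinuities are allowed: the uniform density on $(0,1)$ is in $\N(1/2,0,1)$.
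\end{remark}

\subsection{Posterior concentration rates}

\subsubsection{Upper and lower bounds for mixtures of Gammas}

Define
\begin{equation}\label{kappa}
\kappa_1=\frac1\tau+\max\Big(1,\frac1\tau,\rho_2\Big),\qquad \kappa=\max\Big(\kappa_1,\ \rho_z-\frac12\Big),
\end{equation}
and
\[
\eps_n=\Big\{\frac{(\log n)^{\kappa}}n\Big\}^{\beta/(2\beta+1)}\quad\text{if }\nu>0,\qquad
\eps_n=\Big\{\frac{(\log n)^{\kappa+1/2}}n\Big\}^{\beta/(2\beta+1)}\quad\text{if }\nu=0 .
\]
For the Dirichlet process with $\tau=1$ and $\rho_z\le5/2$ we have $\kappa=2$.

\begin{theorem}\label{th:up}
Assume $(\mathcal P)$, and fix $0<\beta_0\le\beta_1$ and $\nu,\tau,k,p,A$. There is $M>0$ such that the sets $\{\|f-f_0\|_1>M\eps_n\}$ are negligible, uniformly over $\beta\in[\beta_0,\beta_1]$ and $f_0\in\N(\beta,\nu,\tau)$. If $\rho_2\ge1$, in particular for the Dirichlet process, the same holds for $d_H$.
\end{theorem}

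The next theorem bounds the shape parameter selected by the posterior. Put
\[
\Omega_n=\frac{n\eps_n^2}{(\log n)^\kappa},\qquad z_n=\frac{\Omega_n^2}{\log n}.
\]
A direct computation gives
\begin{equation}\label{calib}
\eps_n=\Omega_n^{-\beta}\quad\text{if }\nu>0,\qquad \eps_n=z_n^{-\beta/2}\quad\text{if }\nu=0 .
\end{equation}

\begin{theorem}\label{th:band}
Assume $(\mathcal P)$, and fix $\N(\beta,\nu,\tau)$ and $A'>0$. There is $B>0$ such that the sets $\{z>B^2z_n\}$ are negligible, uniformly over the $f_0\in\N(\beta,\nu,\tau)$ that satisfy
\begin{equation}\label{lowtail}
g_0(t)\ge e^{-A'|t|^\tau}\qquad\text{for all }t\le-1.
\end{equation}
\end{theorem}

For $\tau=1$, condition \eqref{lowtail} says that $f_0$ vanishes at most polynomially at $0$. Theorem \ref{th:band} leads to the following converse of Theorem \ref{th:up}.

\begin{theorem}\label{th:low}
Fix $\beta,\tau>0$ and $\nu\ge0$. For suitable $k,p,A$ and every prior satisfying $(\mathcal P)$, the following hold with some $c>0$.
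\begin{itemize}
\item[(i)] If $\nu>0$, there is $f_0\in\N(\beta,\nu,\tau)$, depending neither on $n$ nor on the prior, such that the sets $\{\|f-f_0\|_1\le c\eps_n\}$ are negligible. With probability tending to one, the posterior mean is also at $L_1$ distance at least $c\eps_n$ from $f_0$.
\item[(ii)] Let $\nu>0$, $\tau=1$ and $\alpha\in(0,1]$. If $\beta$ is not an integer, $f_0$ in (i) can be taken in $\Q$, for suitable $L,C_0,C_1,C_2$. If $\beta$ is an integer, the conclusions of (i) hold along a sequence $f_{0,n}$ in one such class.
\item[(iii)] If $\nu=0$, there is a sequence $f_{0,n}\in\N(\beta,0,\tau)$ along which the sets $\{d_H(f,f_{0,n})\le c\eps_n\}$ are negligible.
\end{itemize}
\end{theorem}

The three theorems are proved in Section \ref{sec:proofs}. The loss that they exhibit is due to the prior. Indeed, with $\chi$ as in \eqref{jackson} below, the estimator $n^{-1}\sum_i\chi_\omega(\cdot-Y_i)$ has $L_1$ bias $O(\omega^{-\beta})$ on $\N(\beta,\nu,\tau)$. Its stochastic error is at most $n^{-1/2}\int(\chi_\omega^2*g_0)^{1/2}\lesssim\sqrt{\omega/n}$, by the Cauchy--Schwarz inequality with weight $1+t^2$. So the rate $n^{-\beta/(2\beta+1)}$ is attainable. Note also that $\kappa\to\infty$ as $\tau\to0$: without a tail condition, no power of $\log n$ suffices.

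For the class of \cite{BR}, Theorems \ref{th:up} and \ref{th:low} and Proposition \ref{prop:incl} give the following.

\begin{corollary}\label{cor:BR}
Assume $(\mathcal P)$ and let $\kappa=\max(2,1+\rho_2,\rho_z-1/2)$. Outside the exception in Proposition \ref{prop:incl}(i), the posterior concentrates in $L_1$ over $\Q$ at the rate $n^{-\beta/(2\beta+1)}(\log n)^q$, where
\[
q=\frac{\kappa\beta}{2\beta+1}\quad\text{if }\beta>1,\qquad q=\frac{(\kappa+1/2)\beta}{2\beta+1}\quad\text{if }\beta\le1 .
\]
The first value also holds for $\beta\le1$ if the last exponent in \eqref{mom} is $2+e_0$. For no $\beta>0$ is a value $q<\kappa\beta/(2\beta+1)$ valid on all classes $\Q$.
\end{corollary}

The exponent in Theorem 2.1 of \cite{BR} is $\{\max(5/2,\rho_z)\beta+1/2\}/(2\beta+1)$. Ours is strictly smaller for the Dirichlet process and for finite mixtures with $\rho_2\le1$. The exponent of \cite{BR} does not involve $\rho_2$, and the lower bound shows that it cannot hold when $\rho_2$ is large.

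\begin{remark}\label{rk:open}\rm
When $\nu=0$, we determine the Hellinger rate for $\rho_2\ge1$, but we only locate the $L_1$ exponent between $\kappa$ and $\kappa+1/2$. This concerns $\Q$ for $\beta\le1$. When $\rho_2<1$, our upper bound is for the $L_1$ distance only. We make no claim about the exceptional range of Proposition \ref{prop:incl}(i) when \eqref{hold} is assumed only for $|y|\le\Delta$.
\end{remark}

\subsubsection{Mixtures of normals}

The proofs use the kernel only through Lemma \ref{lem:ker}, which also holds for the normal density.

\begin{corollary}
Theorems \ref{th:up}, \ref{th:band} and \ref{th:low}(i),(iii) hold for a sample $Y_1,\dots,Y_n$ from $g_0$ on $\R$ when $\varphi_z$ is the $N(0,1/z)$ density.
\end{corollary}

For instance, let $\nu>0$, $\tau\ge1$ and $\rho_z=0$. The Dirichlet mixture of normals, with a base measure as in $(\mathcal P)$, then has the exact rate $n^{-\beta/(2\beta+1)}(\log n)^q$ with $q=(1+1/\tau)\beta/(2\beta+1)$. In dimension one, Theorem 1 of \cite{STG} gives any $q>\{(2+1/\tau)\beta+1\}/(2\beta+1)$.

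\subsection{Approximation of densities by Gamma mixtures}

The constructions of \cite{R10,KRV,STG,BR} correct the true density by a signed term and then truncate the result to make it nonnegative. We follow this scheme, and obtain the correction by band-limited deconvolution, as in \cite{Sc,NR}. The new point is that for $\nu>0$ one can invert the kernel up to frequencies of order $\sqrt{z\log z}$. This amplifies oscillations by a small power of $z$, which the margin $\nu$ absorbs.

\begin{proposition}\label{prop:app}
Let $g_0\in\N(\beta,\nu,\tau)$. Put $\omega^2=z$ if $\nu=0$, and $\omega^2=\eta z\log z$ if $\nu>0$, where $\eta>0$ is a small constant. For all large $z$ there is a probability density $\bar g$ with $g_0/3\le\bar g\le3g_0$ such that $\tilde g=\varphi_z*\bar g$ satisfies
\begin{equation}\label{KL}
d_H^2(g_0,\tilde g)+\int g_0\log\frac{g_0}{\tilde g}+\int g_0\log^2\frac{g_0}{\tilde g}\lesssim\omega^{-2\beta},
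\end{equation}
and, for all $\lambda$ larger than a constant $\lambda_0$,
\begin{equation}\label{ratio}
P_0(g_0>\lambda\tilde g)\lesssim(\lambda\omega)^{-2\beta}.
\end{equation}
The constants are uniform over $\beta\in[\beta_0,\beta_1]$.
\end{proposition}

Proposition \ref{prop:app} is proved in Appendix \ref{app:A}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:up}}

We follow the prior mass and testing method of \cite{GGV}. Let $R_n(P,z)=\prod_i(g_{P,z}/g_0)(Y_i)$. All statements below are uniform over the class. Note that $n^c\le z_n\le n^2$ and $n\eps_n^2\ge n^c$.

\begin{lemma}\label{lem:evid}
There is $C_*$ such that $\int R_n\,d\Pi\ge e^{-C_*n\eps_n^2}$ with probability tending to one.
\end{lemma}

By Fubini's theorem and Markov's inequality, it follows that $\mathcal A_n$ is negligible whenever there are tests $\phi_n$ with
\begin{equation}\label{crit}
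E_0\phi_n\to0,\qquad \int_{\mathcal A_n}E_{P,z}(1-\phi_n)\,d\Pi\le e^{-(C_*+1)n\eps_n^2}.
\end{equation}
In particular, this applies if $\Pi(\mathcal A_n)\le e^{-(C_*+1)n\eps_n^2}$.

As in \cite{STG}, we use a sieve based on the weights:
\[
\mathcal S_n=\Big\{\sum_{j>J_n}w_j\le\frac1n\Big\},\qquad J_n=\Big\lceil\frac{C_Jn\eps_n^2}{(\log n)^{\rho_2}}\Big\rceil .
\]
For the Dirichlet process, $-\log\sum_{j>J}w_j$ has a Gamma$(J,m)$ law, so $\Pi(\mathcal S_n^c)\le(m\log n)^{J_n}/J_n!$. For finite mixtures, $\Pi(\mathcal S_n^c)\le\Pi(K>J_n)$. In both cases $\Pi(\mathcal S_n^c)\le\exp\{-cJ_n(\log n)^{\rho_2}\}$. We fix $C_J$ so large that $\mathcal S_n^c$ is negligible.

\begin{lemma}\label{lem:test}
For large $M$, there are tests with $E_0\phi_n\to0$ and $E_{P,z}(1-\phi_n)\le e^{-cM^2n\eps_n^2}$ for all $(P,z)\in\mathcal S_n$ such that $\|g_{P,z}-g_0\|_1>M\eps_n$. If $\rho_2\ge1$, the same holds for $d_H$, after removing from $\mathcal S_n$ a set of prior mass at most $e^{-cn}$.
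\end{lemma}

Taking $M$ large in Lemma \ref{lem:test} gives \eqref{crit}, and the theorem follows. \qed

\subsection{Proof of Lemma \ref{lem:evid}}

Fix $z\in[z_n,2z_n]$ and let $\tilde g$ be given by Proposition \ref{prop:app}. By \eqref{calib}, $\omega^{-\beta}\asymp\eps_n$. Hence \eqref{KL} and Chebyshev's inequality give $\prod_i(\tilde g/g_0)(Y_i)\ge e^{-Cn\eps_n^2}$, except with probability $O(1/(n\eps_n^2))$.

Let $H=3+1/\beta_0$ and suppose that
\begin{equation}\label{close}
\|g_{P,z}-\tilde g\|_1\le n^{-H}.
\end{equation}
Using \eqref{ratio} with $\lambda=n^{1/\beta_0}$, we get
\[
P_0\{g_{P,z}<(1-1/n)\tilde g\}\le P_0(g_0>\lambda\tilde g)+\lambda n\|g_{P,z}-\tilde g\|_1\lesssim n^{-2}.
\]
Since $(1-1/n)^n\ge1/4$, there is a sequence $\delta_n\to0$, independent of $(P,z)$, such that
\begin{equation}\label{good}
P_0^n\{R_n(P,z)<\tfrac14e^{-Cn\eps_n^2}\}\le\delta_n .
\end{equation}

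Let $\mathcal B_n$ be the set of all $(P,z)$ that satisfy \eqref{good}. Lemma \ref{lem:mass} bounds the $\Pi_1$-probability of \eqref{close} for each $z\in[z_n,2z_n]$. Together with $(\mathcal P)$, it gives
\[
-\log\Pi(\mathcal B_n)\lesssim\Omega_n(\log n)^{\kappa_1}+\sqrt{z_n}(\log n)^{\rho_z}\lesssim\Omega_n(\log n)^\kappa=n\eps_n^2 .
\]
By Fubini's theorem and Markov's inequality, with probability at least $1-2\delta_n$ we have $R_n\ge\frac14e^{-Cn\eps_n^2}$ on a subset of $\mathcal B_n$ of prior mass at least $\Pi(\mathcal B_n)/2$. \qed

\subsection{Proof of Lemma \ref{lem:test}}

\emph{The $L_1$ distance.} An entropy bound would lose a logarithm when $\rho_2<1$. We test on unions of intervals instead, a device used for density estimation in \cite{DL,CDSS}.

Take $T=C(\log n)^{1/\tau}$ such that $\int_{|t|>T}g_0\le1/n$. By the Jackson inequality for splines \cite{DeL}, on a uniform partition of $[-T,T]$ with mesh $s$ there is a piecewise polynomial of degree less than $k$ whose $L_1$ distance to $g_0$ is at most $C\sup_{|u|\le s}\|\Delta_u^kg_0\|_1$. Take $s\asymp\eps_n^{1/\beta}$, and extend this function by zero to a function $S$ on $\R$. By \eqref{elem}, $\|S-g_0\|_1\lesssim\eps_n$. The number of pieces is $O(T\eps_n^{-1/\beta})=O(n\eps_n^2)$.

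Let $(P,z)\in\mathcal S_n$ with $\|g_{P,z}-g_0\|_1>M\eps_n$. Choose $P'$ with at most $J_n$ atoms such that $\|g_{P',z}-g_{P,z}\|_1\le2/n$. By Rolle's theorem, the number of zeros of $g_{P',z}-S$ on each piece exceeds that of $g_{P',z}^{(k)}$ by at most $k$. By Lemma \ref{lem:ker}(e), the set $E=\{g_{P',z}>S\}$ is therefore a union of at most $J'=\lceil Cn\eps_n^2\rceil$ intervals. Moreover, for large $M$,
\[
\int_E(g_{P,z}-g_0)\ge\int(g_{P',z}-S)_+-C\eps_n\ge\tfrac12\|g_{P,z}-g_0\|_1-2C\eps_n\ge M\eps_n/3 .
\]

Let $\mathbb P_n$ be the empirical measure of the $Y_i$, and let $Z$ be the supremum of $|\mathbb P_n(E)-\int_Eg_0|$ over all unions $E$ of at most $J'$ intervals. This family has Vapnik--Chervonenkis dimension $2J'$, so $E_0Z\lesssim\sqrt{J'/n}\lesssim\eps_n$; see \cite[Chapters 3 and 4]{DL}. Put $\phi_n=1\{Z>M\eps_n/6\}$. For large $M$, the bounded differences inequality gives $E_0\phi_n\to0$. Hoeffding's inequality, applied to the set $E$ above, gives $E_{P,z}(1-\phi_n)\le e^{-M^2n\eps_n^2/18}$.

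\emph{The Hellinger distance.} Restrict $\mathcal S_n$ to $\max_{j\le J_n}|\theta_j|\le n$ and $z\in[e^{-n},n^2]$. By $(\mathcal P)$, this removes prior mass at most $e^{-cn}$. Discretize $\log z$ with mesh $1/n$, the first $J_n$ atoms with mesh $n^{-2}$, and their weights with $\ell_1$-mesh $1/n$. By Lemma \ref{lem:ker}(a), we obtain an $L_1$-net of radius $C/n$, hence a Hellinger $\eps_n$-net. Its log-cardinality is $O(J_n\log n)$, which is $O(n\eps_n^2)$ when $\rho_2\ge1$. Now take the maximum of the Le Cam--Birg\'e tests of $g_0$ against the balls of this net, as in \cite[Section 7]{GGV}. Its two errors are at most $e^{(C-cM^2)n\eps_n^2}$ and $e^{-cM^2n\eps_n^2}$. \qed

\subsection{Proof of Theorem \ref{th:band}}

As in \cite{C08}, we show that the set in question has very small prior mass. By Theorem \ref{th:up}, it is enough to treat
\[
\mathcal A_n=\mathcal S_n\cap\{z>B^2z_n,\ \|g_{P,z}-g_0\|_1\le M\eps_n\}.
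\]
If $\kappa=\rho_z-1/2$, then $(\mathcal P)$ gives $\Pi(\mathcal A_n)\le e^{-cBn\eps_n^2}$, and \eqref{crit} applies for large $B$. So assume $\kappa=\kappa_1$. The constants below do not depend on $B$.

\medskip\emph{Step 1: removing the kernel.} Choose a band-limited $\zeta$ with $\int(1-u^2)\zeta^2(u)du=1$; this is possible by dilation and scaling. Put $\chi(u)=(1-u^2)\zeta^2(u)$. Then $\chi$ is band-limited, $\int\chi=1$, and $\chi\le0$ outside $[-1,1]$.

Let $\omega=\eta_1B\Omega_n$, with $\eta_1$ to be fixed. On $\mathcal A_n$ we have $\omega^2/z\le\eta_1^2\log n$. With $D$ from Lemma \ref{lem:dec}, $\chi_\omega*P=D*g_{P,z}$. By \eqref{class} and \eqref{elem},
\[
\|\chi_\omega*P-g_0\|_1\le\|D\|_1M\eps_n+\int|D(u)|\,\|\Delta_{-u}g_0\|_1du\lesssim n^{C\eta_1^2}\big(\eps_n+\omega^{-2\beta/p}\big).
\]
We can therefore fix $\eta_1>0$ and $a\in(0,1/2)$, independently of $B$, such that $\mathcal A_n$ is contained in
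\[
\mathcal E_n=\mathcal S_n\cap\{\|\chi_\omega*P-g_0\|_1\le n^{-4a}\}.
\]
This event does not involve $z$.

\medskip\emph{Step 2: $P$ has many separated atoms.} By \eqref{lowtail}, $g_0\ge n^{-a}$ on $I=[-2T,-T]$, where $T=c(\log n)^{1/\tau}$. Call the atom $\theta_j$ \emph{heavy} if $j\le J_n$ and $w_j\ge n^{-2a}/J_n$. On $\mathcal S_n$, the other atoms have total mass at most $2n^{-2a}$.

Let $U$ be the set of points of $I$ at distance more than $1/\omega$ from every heavy atom. The contribution of the heavy atoms to $\chi_\omega*P$ is nonpositive on $U$. Hence, on $\mathcal E_n$,
\[
n^{-a}|U|\le\int_Ug_0\le n^{-4a}+2\|\chi\|_1n^{-2a},
\]
so that $|U|\le T/2$. Consider the cells $[i/\omega,(i+1)/\omega)$ that lie within distance $1/\omega$ of $I$. There are at most $2T\omega$ of them. The $1/\omega$-neighbourhood of a cell has length $3/\omega$, so at least $T\omega/6$ of these cells contain a heavy atom.

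Let $b$ be the integer fixed in Step 3, and put
\[
N=\Big\lfloor\frac{T\omega}{6(2b+1)}\Big\rfloor\asymp B\,\Omega_n(\log n)^{1/\tau}.
\]
We have shown that on $\mathcal E_n$ there are $N$ heavy atoms, indexed by a set $\mathcal I\subset\{1,\dots,J_n\}$, that lie in cells whose indices $i_j$, $j\in\mathcal I$, differ pairwise by more than $2b$. In particular, $\mathcal E_n$ is empty if $N>J_n$.

\medskip\emph{Step 3: these atoms are almost determined by the others.} For $s,s'\in[0,1]$, let $F=\chi(\cdot-s)-\chi(\cdot-s')$. Evaluating $\hat F$ at a small fixed frequency gives $\|F\|_1\ge3c_0|s-s'|$ for some $c_0>0$. Also $\int_{|u|>b}|F|\le|s-s'|\int_{|u|>b-1}|\chi'|$, which is at most $c_0|s-s'|$ for a large fixed integer $b$. Thus
\begin{equation}\label{diag}
\int_{|u|\le b}|F|-\int_{|u|>b}|F|\ge c_0|s-s'|.
\end{equation}

Fix the weights, the set $\mathcal I$, the cells $(i_j)_{j\in\mathcal I}$, and the atoms with indices outside $\mathcal I$. Suppose that two vectors $(\theta_j)_{j\in\mathcal I}$ and $(\theta_j')_{j\in\mathcal I}$ in these cells both give measures in $\mathcal E_n$. Put $F_j=\chi_\omega(\cdot-\theta_j)-\chi_\omega(\cdot-\theta_j')$. The intervals $V_j=[(i_j-b)/\omega,(i_j+b)/\omega]$ are disjoint. By the triangle inequality and \eqref{diag},
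\[
2n^{-4a}\ge\Big\|\sum_{j\in\mathcal I}w_jF_j\Big\|_1\ge\sum_{j\in\mathcal I}w_j\Big(\int_{V_j}|F_j|-\int_{V_j^c}|F_j|\Big)\ge\frac{c_0\,\omega\,n^{-2a}}{J_n}\sum_{j\in\mathcal I}|\theta_j-\theta_j'| .
\]
So the admissible vectors lie in an $\ell_1$-ball of radius $\varrho=Cn^{-2a}J_n/\omega$. The volume of this ball is $(2\varrho)^N/N!$.

\medskip\emph{Step 4: the prior mass.} The atoms are i.i.d.\ and independent of the weights, and $G'\le Ce^{-cT}$ on the cells considered. A union bound over $\mathcal I$ and over the cells gives, for $N\le J_n$,
\[
\Pi(\mathcal E_n)\le\binom{J_n}N(2T\omega)^N\frac{(2\varrho)^N}{N!}(Ce^{-cT})^N
\le\Big(C\,\frac{J_n}N\,\frac{J_n}\omega\,n^{-2a}e^{-cT}\Big)^N\le(n^{-a}e^{-cT})^N.
\]
The last step holds because $J_n/N$ and $J_n/\omega$ are bounded by powers of $\log n$.

If $\kappa_1=1/\tau+\max(1,1/\tau)$, this gives $\Pi(\mathcal E_n)\le e^{-cBn\eps_n^2}$, and \eqref{crit} applies for large $B$. Otherwise $\kappa_1=1/\tau+\rho_2$. Then $N\ge cBn\eps_n^2/(\log n)^{\rho_2}>J_n$ for large $B$, and $\mathcal E_n$ is empty. \qed

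\subsection{Proof of Theorem \ref{th:low}}

Let $g_*(t)\propto\exp\{-(1+t^2)^{\tau/2}\}$. For part (ii), take instead $g_*(t)=\exp(\alpha t-e^t)/\Gamma(\alpha)$. In both cases $g_*$ is a positive Schwartz function that satisfies \eqref{lowtail} and the tail condition in \eqref{class}. All the ratios $g_*^{(j)}/g_*$ have finite moments of every order under $g_*$. By Lemma \ref{lem:crit}, $W_{k,2}(g_*,u)\lesssim|u|^{2k}$ and $W_{1,p}(g_*,u)\lesssim|u|^p$. Fix an integer $k>\beta$, and fix $p\ge2$ with $p\min(\beta,1)/2\ge2\beta+\nu$.

\medskip\emph{Part (i).} Let $v$ be a smooth even function supported in $[-1,1]$ with $\int v=1$. Put
\[
v_\xi(t)=\xi^{-\beta}v(t)\sin(\xi t),\qquad V=\sum_{j\ge0}v_{2^j},\qquad g_0=g_*+\delta V,
\]
where $\delta>0$ is so small that $\delta|V|\le g_*/2$. Since $V$ is odd, $g_0$ is a density. For $|u|\le1$,
\[
\|\Delta_u^kV\|_\infty\lesssim\sum_j2^{-j\beta}\min(1,2^j|u|)^k\lesssim|u|^\beta,\qquad \|\Delta_uV\|_\infty\lesssim|u|^{\min(\beta,1)/2}.
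\]
These differences are supported in a fixed compact set, on which $g_*$ is bounded below. The subadditivity of $\Psi_p$ (Appendix \ref{app:A}) then gives $g_0\in\N(\beta,\nu,\tau)$, and \eqref{lowtail} holds. Since $\hat g_*$ and $\hat v$ decay faster than any power, $|\hat g_0(2^j)|\sim\delta2^{-j\beta}/2$ as $j\to\infty$.

Take $B$ from Theorem \ref{th:band} and a power of two $\xi_n\in[4B\Omega_n,8B\Omega_n)$. For $z\le B^2z_n$, Lemma \ref{lem:ker}(c) gives
\[
|\hat g_{P,z}(\xi_n)|\le|\hat\varphi_{B^2z_n}(\xi_n)|\le\exp\Big(-\frac{\xi_n^2}{16B^2z_n}\Big)\le\frac1n .
\]
By \eqref{calib}, $\|g_{P,z}-g_0\|_1\ge|\hat g_0(\xi_n)|-1/n\ge c\eps_n$ for all such $z$ and all $P$. The remaining values of $z$ are negligible. For the posterior mean, the Fourier transform at $\xi_n$ is at most $1/n+\Pi(z>B^2z_n\mid X^n)$ in modulus, and the same conclusion follows.

\medskip\emph{Part (ii).} Here $h(x)=e^{-x}/\Gamma(\alpha)+\delta x^{-\alpha}V(\log x)\asymp e^{-x}$. If $\beta$ is not an integer, the Weierstrass-type function $V$ is H\"older of order $\beta$ and has compact support. Hence $f_0\in\Q$ with $L(x)=Ce^{-x}$. If $\beta$ is an integer, the functions $v_\xi$, $\xi\ge1$, have uniformly bounded derivatives up to order $\beta$. So the densities $g_*+\delta v_\xi$ lie in one class $\Q$ and in one class $\N(\beta,\nu,1)$. The constant $B$ is common to all of them, and we repeat the argument of (i) with $g_{0,n}=g_*+\delta v_{\xi_n}$.

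\medskip\emph{Part (iii).} For small $\ell>0$ let $\mu=\ell^{2\beta}$ and $t_\ell=\{C\log(1/\mu)\}^{1/\tau}$, with $C$ so large that $\int_{t_\ell-1}^{t_\ell+1}g_*\le\mu$. Put
\[
g_\ell=(1-\mu)g_*+\frac\mu\ell\,g_*\Big(\frac{\cdot-t_\ell}\ell\Big).
\]
By subadditivity, both moduli in \eqref{class} satisfy $W(g_\ell,u)\le W(g_*,u)+\mu W(g_*,u/\ell)\lesssim|u|^{2\beta}$. The mass of the second term outside $[-T,T]$ is at most $\mu\le e^{-(T/2)^\tau/C}$ if $T\le2t_\ell$, and at most $\int_{|t|>T/2}g_*$ otherwise. So the $g_\ell$ lie in one class $\N(\beta,0,\tau)$ and satisfy \eqref{lowtail} with a common constant. Let $B$ be given by Theorem \ref{th:band} for this class.

Put $s=1/(B\sqrt{z_n})$, $c_*=\int_{-1}^1g_*$ and $\ell=c_*s/100$, and let $g_{0,n}=g_\ell$. Let $I$ and $I'$ be the intervals centred at $t_\ell$ with half-lengths $\ell$ and $\ell+s$. Then $\int_Ig_\ell\ge c_*\mu$ and $\int_{I'}g_\ell\le2\mu$. If $d_H(g_{P,z},g_\ell)\le\sqrt{c_*\mu}/2$, it follows that
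\[
\int_Ig_{P,z}\ge c_*\mu/4,\qquad\int_{I'}g_{P,z}\le4\mu .
\]
For $z\le B^2z_n$, however, Lemma \ref{lem:ker}(b) gives $\int_Ig_{P,z}\le(6\ell/s)\int_{I'}g_{P,z}$. This is a contradiction, as $24/100<1/4$. Since $\sqrt\mu\asymp z_n^{-\beta/2}=\eps_n$, the proof is complete. \qed

\appendix

\section{Proof of Proposition \ref{prop:app} and a deconvolution lemma}\label{app:A}

The function $\Psi_p$ is the perspective of the convex function $|y|^p/(1+|y|)^{p-1}$. So it is convex, positively homogeneous and subadditive in $(a,b)$. It decreases in $b$, and $\Psi_p(\lambda a,b)\le\lambda^p\Psi_p(a,b)$ for $\lambda\ge1$. By Jensen's inequality, for any integrable $D$ with $\|D\|_1\ge1$,
\begin{equation}\label{jensen}
\int\Psi_p\Big(\int D(u)\Delta_{-u}^kg_0(t)\,du,\ g_0(t)\Big)dt\le\|D\|_1^{p-1}\int|D(u)|\,W_{k,p}(g_0,-u)\,du .
\end{equation}

\begin{lemma}\label{lem:dec}
Let $\chi$ be band-limited with $\int\chi=1$. There is $C_\chi$ such that, whenever $1\le\omega\le z/C_\chi$, there is a real function $D$ with $\int D=1$, $\varphi_z*D=\chi_\omega$ and, for every fixed $b\ge0$,
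\[
\int|D(u)|(1+\omega|u|)^b\,du\lesssim\exp(C_\chi\omega^2/z).
\]
\end{lemma}

\begin{proof}
Let $\hat\chi$ be supported in $[-R,R]$ and put $C_\chi=2(R+1)^2$. Define $D=\omega D_1(\omega\,\cdot)$ by $\hat D_1(\xi)=\hat\chi(\xi)/\hat\varphi_z(\omega\xi)$. By Lemma \ref{lem:ker}(d), $1/\hat\varphi_z(\omega\xi)$ is analytic and bounded by $2\exp(C_\chi\omega^2/z)$ on the complex disc $|\xi|\le R+1$. By Cauchy's estimates, each derivative of $\hat D_1$ is $O(\exp(C_\chi\omega^2/z))$. Integration by parts gives $|D_1(u)|\lesssim\exp(C_\chi\omega^2/z)(1+|u|)^{-b-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:app}]
\emph{1. A band-limited approximation.} Take a band-limited $\zeta$ with $\int\zeta=1$, and form the Jackson kernel
\begin{equation}\label{jackson}
\chi(u)=\sum_{j=1}^k(-1)^{j+1}\binom kj\frac1j\,\zeta\Big(\frac uj\Big).
\end{equation}
Then $\chi_\omega*g_0-g_0=(-1)^{k+1}\int\zeta_\omega(u)\Delta_{-u}^kg_0\,du$. By \eqref{jensen} and \eqref{class},
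\begin{equation}\label{bias}
\int\Psi_2(\chi_\omega*g_0-g_0,g_0)\lesssim\omega^{-2\beta}.
\end{equation}

\emph{2. Deconvolution and truncation.} Take $D$ from Lemma \ref{lem:dec}, and let $\eta=\nu/(2pC_\chi)$. By \eqref{jensen} with $k=1$,
\[
\int\Psi_p(D*g_0-g_0,g_0)\lesssim\exp(pC_\chi\omega^2/z)\,\omega^{-2\beta-\nu}\lesssim\omega^{-2\beta}.
\]
Indeed the exponential is constant if $\nu=0$, and equals $z^{\nu/2}\le\omega^\nu$ if $\nu>0$.

Let $g_1=\min\{\max(D*g_0,\,g_0/2),\,3g_0/2\}$. We have $\Psi_p(a,b)\ge3^{1-p}|a|$ for $|a|\ge b/2$, and so $\|g_1-D*g_0\|_1\lesssim\omega^{-2\beta}$. Since $\int D*g_0=1$, the density $\bar g=g_1/\int g_1$ satisfies the same bound, and $g_0/3\le\bar g\le3g_0$. Convolving with $\varphi_z$ gives $\|\tilde g-\chi_\omega*g_0\|_1\lesssim\omega^{-2\beta}$. Now $\Psi_2(a+a',b)\le\Psi_2(a,b)+|a'|$, so \eqref{bias} and \eqref{elem} give $d_H^2(g_0,\tilde g)\lesssim\omega^{-2\beta}$.

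\emph{3. The likelihood ratio.} For $\lambda\ge\lambda_0$ put $s=\lambda_0/(\lambda\sqrt z)$ and $m_s(t)=s^{-1}\int_0^sg_0(t-u)du$. By Lemma \ref{lem:ker}(a), if $\lambda_0\ge e$ is a large enough constant,
\[
\tilde g\ge\tfrac13\varphi_z*g_0\ge c\sqrt z\,s\,m_s\ge2m_s/\lambda .
\]
On $\{g_0>\lambda\tilde g\}$ we therefore have $m_s<g_0/2$, and hence $g_0\lesssim\Psi_p(m_s-g_0,g_0)$. By \eqref{jensen}, $P_0(g_0>\lambda\tilde g)\lesssim s^{2\beta+\nu}\lesssim(\lambda\omega)^{-2\beta}$. This is \eqref{ratio}.

Finally let $y=\tilde g/g_0$, so that
\[
\int g_0\log\frac{g_0}{\tilde g}=\int_{g_0>0}g_0(y-1-\log y)+\int_{g_0=0}\tilde g .
\]
The last term is at most $d_H^2(g_0,\tilde g)$. For $y\ge1/\lambda_0$, both $y-1-\log y$ and $\log^2y$ are $O((\sqrt y-1)^2)$. For $y<1/\lambda_0$ both are at most $\log^2y$, and integrating \eqref{ratio} gives $\int_{y<1/\lambda_0}g_0\log^2y\lesssim\omega^{-2\beta}$. This proves \eqref{KL}.
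\end{proof}

\section{Approximation by finite mixtures and prior mass}

The discretization below uses the moment matching idea of \cite{GV01}, with trigonometric moments. The resulting number of atoms is known, see \cite{Z09,BR}. For Gaussian kernels it is shown to be optimal in \cite{MWY}.

\begin{lemma}\label{lem:mass}
Fix $H>0$. For $z\in[z_n,2z_n]$ and any probability density $\bar g\le3g_0$,
\[
\Pi_1\big(\|g_{P,z}-\varphi_z*\bar g\|_1\le n^{-H}\big)\ge\exp\{-C\,\Omega_n(\log n)^{\kappa_1}\}.
\]
\end{lemma}

\begin{proof}
\emph{1. Discretization.} Put $\delta=n^{-H-1}$. Choose $T=C(\log n)^{1/\tau}$ such that $\int_{|t|>T}\bar g\le\delta$, and let $Q$ be the normalized restriction of $\bar g$ to $[-T,T]$. Let $\xi_0=C_0\Omega_n$ and $J=\lceil2T\xi_0/\pi\rceil$. By Carath\'eodory's theorem, there is a probability $P^*$ on $[-T,T]$ with at most $2J+1$ atoms whose Fourier transform agrees with that of $Q$ at $\pi j/(2T)$ for all $|j|\le J$.

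Let $F=\varphi_z*(P^*-Q)$. The $L_1[-2T,2T]$ norm of the $4T$-periodization of $F$ is at most $\sum_j|\hat F(\pi j/(2T))|$. By Lemma \ref{lem:ker}(c), this sum is bounded by a constant times
\[
T\int_{\xi_0}^\infty\Big(1+\frac{\xi^2}{4z^2}\Big)^{-z/2}d\xi\lesssim Tz\,e^{-\xi_0^2/(32z)}\le\delta,
\]
provided that $C_0$ is large. By Lemma \ref{lem:ker}(a), $\int_{|t|>2T}|F|\lesssim e^{-cz}$. Hence $\|\varphi_z*P^*-\varphi_z*\bar g\|_1\lesssim\delta$.

\emph{2. Cells.} Partition $\R$ into intervals of length $n^{-H-3}$. Let $U_1,\dots,U_N$ be those charged by $P^*$, with a neighbour added if necessary so that $N\ge2$. Put $w_j^*=P^*(U_j)$. Then $N\lesssim T\Omega_n$ and $-\log G(U_j)\lesssim\log n+T$. If
\begin{equation}\label{cells}
P(U_j)\ge(1-2\delta)w_j^*\qquad(1\le j\le N),
\end{equation}
then $\|\varphi_z*(P-P^*)\|_1\le4\delta+\sqrt z\,n^{-H-3}\lesssim\delta$ by Lemma \ref{lem:ker}(a). It remains to bound the probability of \eqref{cells} from below.

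\emph{3. Weights.} Write a Dirichlet$(\alpha_1,\dots,\alpha_N)$ vector as $(\gamma_j/\sum_i\gamma_i)_j$, with independent Gamma variables $\gamma_j$. If $\gamma_j\in[w_j^*+\delta/N,\,w_j^*+2\delta/N]$ for all $j$, then its coordinates are at least $(1-2\delta)w_j^*$. This event has probability at least
\[
\prod_{j=1}^N\frac{(\delta/N)^{1+\alpha_j}}{3e^3\,\Gamma(\alpha_j)},\qquad\text{and}\qquad
\log\Gamma(\alpha)\le(-\log\alpha)_++\alpha(\log\alpha)_+ .
\]
For the Dirichlet process, apply this to the $U_j$ together with the complement of their union. The parameters sum to $m$, and each is at least $e^{-C(\log n+T)}$. So \eqref{cells} has probability at least $e^{-CN(\log n+T)}$.

For finite mixtures, require in addition that $K=N$ and $\theta_j\in U_j$ for all $j$. By $(\mathcal P)$, the probability is at least $\exp[-CN\{\log n+T+(\log n)^{\rho_2}\}]$. In both cases the exponent is $O(\Omega_n(\log n)^{\kappa_1})$.
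\end{proof}

\section{Technical lemmas}

\subsection{The kernel}

\begin{lemma}\label{lem:ker}
The following hold for the Gamma kernel and for the $N(0,1/z)$ density.
\begin{itemize}
\item[(a)] For all $z>0$, $\|\varphi_z'\|_1\le\sqrt z$ and $\|\partial_z\varphi_z\|_1\le1/z$. For $z\ge1$, $\varphi_z\gtrsim\sqrt z$ on $[-z^{-1/2},z^{-1/2}]$, and $\int_{|u|>1}\varphi_z\lesssim e^{-cz}$.
\item[(b)] If $s\le1$ and $zs^2\le1$, then $\varphi_z(u)\le(3/s)\int_{u-s}^{u+s}\varphi_z$ for all $u$.
\item[(c)] For real $\xi$, $|\hat\varphi_z(\xi)|$ increases with $z$. For $z\ge1$ it is at most $(1+\xi^2/(4z^2))^{-z/2}$, which is at most $e^{-\xi^2/(16z)}$ if $|\xi|\le2z$.
\item[(d)] For $z\ge2$, $\hat\varphi_z$ is analytic on the complex disc $|\xi|\le z/2$, and $|\hat\varphi_z(\xi)|\ge\frac12e^{-2|\xi|^2/z}$ there.
\item[(e)] If $P$ has at most $J$ atoms, then $g_{P,z}^{(k)}$ has at most $(k+1)J$ real zeros.
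\end{itemize}
\end{lemma}

\begin{proof}
We treat the Gamma kernel. The normal case follows in the same way from $\varphi_z(u)\propto e^{-zu^2/2}$ and $\hat\varphi_z(\xi)=e^{-\xi^2/(2z)}$. Let $\psi=\Gamma'/\Gamma$, and recall that $\psi'(x)\le1/x+1/x^2$ and $|\psi(x)-\log x|\le1/x$.

(a) The Fisher informations for the location and for $z$ are $z$ and $\psi'(z)-1/z$. This gives the two $L_1$ bounds. Next, $\varphi_z(u)=\varphi_z(0)\exp\{-z(e^u-1-u)\}$, with $\varphi_z(0)\asymp\sqrt z$ for $z\ge1$. The quantity $e^u-1-u$ is at most $u^2$ for $|u|\le1$, and at least $|u|/e$ for $|u|\ge1$.

(b) The kernel is unimodal with mode $0$, and $\varphi_z\ge\varphi_z(0)/e$ on $[-s,s]$. So $\varphi_z\ge\varphi_z(u)/e$ on $[u,u+s]$ if $u\le0$, and on $[u-s,u]$ if $u\ge0$.

(c) We have $\hat\varphi_z(\xi)=z^{-i\xi}\Gamma(z+i\xi)/\Gamma(z)$, so $|\hat\varphi_z(\xi)|^{-2}=\prod_{j\ge0}\{1+\xi^2/(z+j)^2\}$. Keep the factors with $j\le z$, and use $\log(1+y)\ge y/2$ on $[0,1]$.

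(d) For $\operatorname{Re}w\ge z/2$ we have $|\psi'(w)|\le\psi'(z/2)\le4/z$. Taylor's formula then gives $|\log\hat\varphi_z(\xi)|\le|\xi|/z+2|\xi|^2/z$.

(e) With $x=e^t$, we have $g_{P,z}^{(k)}(t)=x^z\sum_{j\le J}Q_j(x)e^{-b_jx}$, where the $Q_j$ are polynomials of degree at most $k$. This function is not identically zero. By Rolle's theorem and induction on $J$, such a sum has fewer than $(k+1)J$ real zeros.
\end{proof}

\subsection{Membership of the classes $\N(\beta,\nu,\tau)$}\label{app:class}

For $0<|u|\le1$, write $I_t=[t-k|u|,\,t+k|u|]$.

\begin{lemma}\label{lem:crit}
Let $g$ be a continuously differentiable density with $\int_{g>0}|g'/g|^pg\lesssim1$. Then $W_{1,p}(g,u)\lesssim|u|^p$. If moreover $|\Delta_u^kg(t)|\le|u|^{\beta-1}\int_{I_t}\Lambda$ for all $t$ in a set $E$, then
\[
\int_E\Psi_2(\Delta_u^kg,g)\lesssim|u|^p+|u|^{2\beta}\int_{g>0}\Lambda^2/g .
\]
For smooth $g$, one may take $\beta=k$, $\Lambda=|g^{(k)}|$ and $E=\R$.
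\end{lemma}

\begin{proof}
The function $F=g^{1/p}$ is absolutely continuous with $\|F'\|_p\lesssim1$. The first claim follows from \eqref{elem}.

Suppose that $\sup_{I_t}g\ge2\inf_{I_t}g$. Then $\sup_{I_t}F\lesssim\int_{I_t}|F'|$, and so
\[
\Psi_2(\Delta_u^kg,g)(t)\le2^k\sup_{I_t}g\lesssim|u|^{p-1}\int_{I_t}|F'|^p .
\]
For the other $t\in E$, $g$ is positive and constant up to a factor $2$ on $I_t$. The Cauchy--Schwarz inequality then gives $|\Delta_u^kg(t)|^2/g(t)\lesssim|u|^{2\beta-1}\int_{I_t}\Lambda^2/g$. Integrate both bounds over $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:incl}]
Write $x=e^t$, so that $g(t)=x^\alpha h(x)$. We have $P_0(X<x)\le C_0x^\alpha/\alpha$ and $P_0(X>x)\le C_2x^{-2-\rho_1}$. This gives the tail condition with $\tau=1$. Let $k=r+1$, $s=\beta-r\in(0,1]$ and $g_i(t)=x^{\alpha+i}h^{(i)}(x)$, where in this proof $g_0=g$. Put
\[
\Lambda(t)=L(x)x^{\alpha+\beta}(1+x^{\gamma+2r_0})+\sum_{i=0}^r|g_i(t)| .
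\]
By \eqref{mom}, $\int_{g>0}\Lambda^2/g\lesssim1$. For $|u|\le1$, the region $x>c/|u|$ contributes $O(|u|^{2+\rho_1})$ to each modulus in \eqref{class}.

(i) Since $g'/g=\alpha+xh'/h$, Lemma \ref{lem:crit} applies with $p=2\beta+e_0$ and gives the second condition in \eqref{class}. For the first, note that $|\Delta_u^kg(t)|\le|u|^r\osc_{I_t}g^{(r)}$, where $\osc$ denotes the oscillation. Also, $g^{(r)}$ is a linear combination of $g_0,\dots,g_r$ with bounded coefficients. For $i<r$ we have $g_i'=(\alpha+i)g_i+g_{i+1}$, so $\osc_{I_t}g_i\lesssim\int_{I_t}\Lambda$.

To treat $g_r$, split $I_t$ into $m\lesssim1+x|u|$ equal intervals whose images under the exponential have length at most $\min(\Delta,1)$. On each such interval $I'$, \eqref{hold} gives
\[
\osc_{I'}(h^{(r)}\circ\exp)\lesssim\inf_{v\in I'}L(e^v)(e^v|I'|)^s\le|I'|^{s-1}\int_{I'}L(e^v)e^{sv}dv .
\]
Summing over the $m$ intervals and using the product rule for oscillations, we get
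\[
\osc_{I_t}g_r\lesssim m^{1-s}|u|^{s-1}\int_{I_t}L(e^v)e^{(\alpha+\beta)v}dv+\int_{I_t}|g_r| .
\]
Thus $|\Delta_u^kg(t)|\lesssim|u|^{\beta-1}\int_{I_t}\Lambda$ whenever $m^{1-s}\lesssim1+x^{\gamma+2r_0}$.

If $\beta\ge2-\gamma$, then $1-s\le\gamma+2r_0$, and this holds for all $t$. If $\beta\le1+\rho_1/2$, it holds for $x\le1/|u|$, and the remaining region contributes $O(|u|^{2\beta})$. If \eqref{hold} is valid for $|y|\le\Delta(1+x)$, we can take $m\lesssim1$; the additional factor $1+x^\gamma$ is already included in $\Lambda$. In each case, Lemma \ref{lem:crit} gives $W_{k,2}(g,u)\lesssim|u|^{2\beta}$.

(ii) Here $k=1$. For $|u|\le1$ and $x\le c/|u|$, \eqref{hold} gives $|\Delta_ug(t)|\lesssim|u|^\beta\Lambda(t')$ for both $t'=t$ and $t'=t+u$. Choose the point at which $g$ is larger. Then, for $p\ge2$,
\[
W_{1,p}(g,u)\lesssim|u|^{p\beta}\int_{g>0}(\Lambda/g)^pg+|u|^{2+\rho_1}.
\]
Taking $p=2$ gives the first claim. Taking also $p=2+e_0$ gives the second.
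\end{proof}

\end{document}
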